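\documentclass[aps,amsmath,amssymb,pra,reprint]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact thresholds and speed limits in dynamical topological phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In finite lattices, unitary dynamics can change the discretized Chern number and the Bott index. Numerical studies of linear ramps have traced this to a Landau-Zener regime and described it by a half-occupation rule. Here we determine the thresholds analytically. For two-band Floquet systems on a torus, we derive the scaling function of the dynamical critical field. We prove that, barring degeneracies, the new index persists precisely when the excitation probabilities at every two neighboring momenta add up to less than one. The required ramp time thus diverges only logarithmically as the lattice approaches commensurability. In the driven honeycomb lattice, symmetry moves the threshold excitation from $1/2$ to $0.5716$. We then consider arbitrary protocols. For any boundary conditions and any disorder, the index of a localized state cannot change before $L/(6v)-O(1)$, where $L$ is the linear size and $v$ the largest single-particle speed. For one filled band the optimal constant is $1/(4\sqrt2)$, and a nearest-neighbor quench attains it. In the same model, a ramp of the mass alone makes the change permanent in a time about $12\%$ above this limit.
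\end{abstract}

\maketitle

\section{Introduction}

A periodic drive can turn a band insulator into a Chern insulator~\cite{oka,jotzu}. Switching on the drive carries the state across a gap closing, and in an infinite system its Chern number is conserved in the process~\cite{dalessio,caio}. The indices used in finite systems, the Bott index~\cite{loring} and the discretized Chern number~\cite{fukui}, need not be conserved. They have been seen to change in open lattices~\cite{dalessio} and on incommensurate tori, whose momentum grid misses the gap-closing point~\cite{ge17}. One would like to know when the change occurs and when it lasts.

Ge and Rigol~\cite{ge21} studied these questions numerically for linear ramps of duration $\tau$ in a driven honeycomb lattice of linear size $L$. They found a Landau-Zener regime in which the delay of the critical field, multiplied by $\sqrt\tau$, is a function of $\tau/L^2$. On the torus they accounted for it with a Bloch-sphere argument, according to which the index changes when the momenta closest to the Dirac point reach half occupation. They also observed that the new value persists for roughly those ramps that leave less than half an excitation at every momentum.

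For general protocols, the order of magnitude of the shortest time is known. Toniolo~\cite{toniolo} estimated that a change of the Bott index takes a time of order $L$, by asking when a commutator norm becomes of order one (see also Refs.~\cite{ge17,mcginley}). Nonlinear ramps~\cite{bandyopadhyay}, optimized ramps~\cite{cupo}, and sequential protocols~\cite{chen} have been proposed to speed up the preparation. Recently, Yu and Gao~\cite{yu} determined the circuit depth needed to prepare two-dimensional topological states exactly, up to a constant factor, with a light-cone bound that allows for interactions. We do not claim linear scaling in $L$ as new.

Our goal is to find the sharp thresholds, which to our knowledge have not been obtained. On the torus, we prove the Landau-Zener scaling of Ref.~\cite{ge21} and replace the half-occupation rule by exact conditions. For arbitrary protocols, we prove a speed limit whose constant is optimal for one filled band and within $6\%$ of optimal in general. All results are analytic and concern noninteracting fermions.

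Section~\ref{sec:setup} introduces the indices, models, and ramps. In Sec.~\ref{sec:static} we establish how much excitation an index tolerates. Linear ramps are treated in Sec.~\ref{sec:lz} and speed limits in Sec.~\ref{sec:speed}. Section~\ref{sec:summary} summarizes the results and lists what remains open. The longer proofs are in the appendices.

\section{Indices, models, and ramps}\label{sec:setup}

\subsection{Topological indices}

Let $P$ project onto the occupied single-particle states. We use coordinates $(x,y)$ in which the sample has extent $L$ in both directions, each of which may be periodic or open. Set $\delta=2\pi/L$, $U_x=e^{i\delta x}$, and $U_y=e^{i\delta y}$. Let $P_j=G_jPG_j^\dagger$ with $(G_0,G_1,G_2,G_3)=(1,U_y,U_yU_x,U_x)$, and $j$ taken modulo 4. The Bott index can be written as
\begin{equation}
C(P)=\frac1{2\pi}\im\Tr\ln W,\qquad W=P_0P_1P_2P_3P_0,
\end{equation}
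with $W$ restricted to the range of $P$. We call $P$ \emph{regular} if $W$ has no eigenvalue in $(-\infty,0]$. Since $\det W=|\det PU_xP|^2|\det PU_yP|^2$, the index of a regular $P$ is an integer. It is constant along any path of regular projectors.

By a \emph{one-band} state we mean a translationally invariant state with one occupied Bloch vector per momentum. Then $W$ has one eigenvalue for each plaquette of the momentum grid,
\begin{equation}\label{eq:B}
B=\langle\psi_0|\psi_1\rangle\langle\psi_1|\psi_2\rangle\langle\psi_2|\psi_3\rangle\langle\psi_3|\psi_0\rangle,
\end{equation}
where $\psi_j$ are the vectors at its corners. In this case $C=\sum\arg B/2\pi$ is the discretized Chern number~\cite{fukui,ge17}. The edges of the plaquettes are called links.

For a unitary $w$, let $\ang w$ be the largest modulus of its eigenphases. For projectors, let $\angle(P,Q)=\arcsin\|P-Q\|$. We use three standard facts~\cite{davis}. Both angles obey the triangle inequality. One has $\angle(P,wPw^\dagger)\le\ang w$. If $\angle(P,Q)<\pi/2$, the direct rotation takes $P$ to $Q$ along a geodesic and attains this bound. In addition, differentiating $u^\dagger u'$ shows that the propagators of two Hamiltonians satisfy
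\begin{equation}\label{eq:duhamel}
\ang(u^\dagger u')\le\int\|H-H'\|\,dt .
\end{equation}

We measure the localization of a state by the length $\xi=\delta^{-1}\max_j\angle(P_j,P_{j+1})$. For a band defined at all $k$, we instead take $\xi$ to be the smallest constant with $\angle(P(k),P(k'))\le\xi|k-k'|$. Gapped ground states of finite-range Hamiltonians have $\xi=O(1)$.

\subsection{Driven two-band models}\label{sec:models}

Our results on ramps concern smooth $2\times2$ Bloch Hamiltonians $H(k,A,\varphi)$ that are $2\pi$-periodic in $\varphi=\Omega t$, with a field strength $0\le A\le A_f$ ($\hbar=1$). We make two assumptions.

(H1) At fixed $A$ the propagator is $R(k,A,\Omega t)e^{-iH_Ft}$, where $R$ is periodic in $\varphi$, both $R$ and $H_F=d_0+\bm d\cdot\bm\sigma$ are smooth, and $E(k,A)=|\bm d|<\Omega/2$.

(H2) $\bm d$ vanishes at a single point $(K,A^*)$, with $0<A^*<A_f$. Writing $q=k-K$, in a suitable fixed basis and up to second-order terms,
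\begin{equation}
d_x+id_y=\mathcal V(q),\qquad d_z=\gamma(A-A^*),
\end{equation}
where $\gamma>0$ and $\mathcal V:\mathbb R^2\to\mathbb C$ is linear and invertible.

Static models are included by taking $R=1$. The system starts in the lower band at $A=0$. We write $C_f$ for the Chern number of the lower Floquet band at $A_f$.

The momentum grid is $q=\delta(n-\theta)$ with $n\in\mathbb Z^2$. The offset $\theta\notin\mathbb Z^2$ is held fixed as $L\to\infty$, and it can be tuned by threading fluxes through the torus. Let $V\propto1/L$ be the minimum of $|\mathcal V(q)|$ on the grid, and define
\begin{equation}
z_k=\mathcal V(q)/V,\qquad \mu=\gamma(A-A^*)/V .
\end{equation}
Note that $|z_k|\ge1$. We consider the ramps
\begin{equation}\label{eq:ramp}
\frac{d\mu}{dt}=\frac V\kappa\,(1+\mu^2)^{1-\eta},\qquad 0<\eta\le1,
\end{equation}
after which $A$ is held at $A_f$. The choice $\eta=1$ is the linear ramp $A=t/\tau$, for which $\kappa=V^2\tau/\gamma\propto\tau/L^2$ is the Landau-Zener parameter.

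We write $p_k$ for the occupation of the upper Floquet band after the ramp. We say that the index is \emph{locked} if the state is regular at all times after the ramp. The index is then constant from that point on.

\section{Stability of the indices against excitations}\label{sec:static}

The thresholds below rest on a lemma about four projectors, proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem}
The product $P_0P_1P_2P_3P_0$ has no eigenvalue in $(-\infty,0]$ on the range of $P_0$ if, for some projector $Q$, one of the following holds for all $j$:

(i) $P_j=w_jQw_j^\dagger$ with $\ang(w_j^\dagger w_{j+1})<\pi/3$;

(ii) $\|P_j-Q\|^2<\sqrt2-1$;

(iii) all ranks are one, and $\angle(P_j,Q)+\angle(P_{j+1},Q)<\pi/2$.
\end{lemma}

\begin{theorem}\label{th:stab}
Let $P^*$ be a reference state with length $\xi^*$. Then $P$ is regular and $C(P)=C(P^*)$ in each of the following cases.

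(a) Both are one-band states, and on every link the angles $\alpha_k=\angle(P(k),P^*(k))$ satisfy
\begin{equation}
\alpha_k+\alpha_{k'}<\pi/2-\sqrt2\,\delta\xi^* .
\end{equation}

(b) $\angle(P,P^*)+2\delta\xi^*<\arcsin\sqrt{\sqrt2-1}$.
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem}(iii) to each plaquette, taking $Q$ to be $P^*$ at its center. The center is at distance $\delta/\sqrt2$ from the corners. For (b), apply Lemma~\ref{lem}(ii) with $Q=P^*$, using $\angle(P_j^*,P^*)\le2\delta\xi^*$. In both cases the hypothesis holds along the whole geodesic from $P$ to $P^*$, so the indices agree.
\end{proof}

If $P^*$ is the final lower Floquet band, then $\sin^2\alpha_k=p_k$ and
\begin{equation*}
\cos(\alpha_k+\alpha_{k'})\cos(\alpha_k-\alpha_{k'})=1-p_k-p_{k'} .
\end{equation*}
Hence, up to a margin $O(1/L)$, condition (a) is the \emph{link rule}
\begin{equation}\label{eq:link}
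p_k+p_{k'}<1\quad\text{on every link}.
\end{equation}
The $p_k$ are conserved after the ramp, and $\xi^*=O(1)$ throughout the driving period. The link rule therefore locks the index at $C_f$. A single momentum may be almost fully excited, as long as its neighbors are not.

Condition (b) covers disorder and several filled bands. It tolerates a maximal excitation of $\sqrt2-1\approx0.414$. An example in Appendix~\ref{app:lemma} shows that this constant cannot be increased in Lemma~\ref{lem}(ii).

\section{Critical field and locking threshold for linear ramps}\label{sec:lz}

\subsection{Scaling limit}

Let $\Psi(z,\mu)$ be the solution of
\begin{equation}\label{eq:two}
i\frac{d\Psi}{d\mu}=\kappa(1+\mu^2)^{\eta-1}\begin{pmatrix}\mu&\bar z\\ z&-\mu\end{pmatrix}\Psi
\end{equation}
that starts in the ground state at $\mu=-\infty$. It has the form $(a,e^{i\arg z}b)$, where $a$ and $b$ depend on $|z|$ and $\mu$. Let $p(|z|)$ be its excitation probability at $\mu=+\infty$. For $\eta=1$, $a$ and $b$ are parabolic cylinder functions and $p(|z|)=e^{-\pi\kappa|z|^2}$~\cite{zener}.

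A reduction to a two-level problem was used in Refs.~\cite{privitera,ge17,ge21}. We need it with control over all momenta and over relative phases. The proof is in Appendix~\ref{app:scaling}.

\begin{proposition}\label{prop}
Assume (H1) and (H2), fix $\kappa$, $\eta$, and $\theta$, and let $L\to\infty$.

(a) Given $\epsilon>0$, there is an $M$ independent of $L$ such that the state at $k$ is within an angle $\epsilon$ of the instantaneous lower Floquet mode whenever $|z_k|\ge M$ or $\mu\le-M$.

(b) For bounded $z_k$ and $\mu$, the state converges uniformly to $\Psi(z_k,\mu)$.

(c) $\sup_k|p_k-p(|z_k|)|\to0$.

(d) For bounded $z_k$, and uniformly in the time after the ramp, the state is
\begin{equation}\label{eq:late}
\big(\sqrt{p_k}\,e^{i\Phi_k(t)},\ \sqrt{1-p_k}\,e^{i\arg z_k}\big)+o(1),
\end{equation}
with $\dot\Phi_k=-2E(k,A_f)$. Momenta that share $|z_k|$ and the function $E(k,\cdot)$ have the same $\Phi_k$.

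Parts (b) and (d) hold up to overall phases and a $k$-independent unitary, neither of which affects Eq.~\eqref{eq:B}.
\end{proposition}

For the rest of this section $\eta=1$.

\subsection{Dynamical critical field}

For each plaquette, let $\mathcal B(\mu)$ be the product in Eq.~\eqref{eq:B} formed from the vectors $\Psi(z_k,\mu)$. Let $\mu^*(\kappa)$ be the smallest $\mu$ at which some $\mathcal B$ lies in $(-\infty,0]$. Let $A^*_{L,\tau}$ be the field at which the index first changes.

\begin{theorem}\label{th:field}
Suppose that $\mu^*(\kappa)$ is finite, that only one plaquette is involved at $\mu^*$, and that its $\mathcal B$ crosses the negative real axis there. Then, as $L\to\infty$ at fixed $\kappa$,
\begin{equation}\label{eq:field}
\sqrt\tau\,(A^*_{L,\tau}-A^*)\to\sqrt{\kappa/\gamma}\;\mu^*(\kappa).
\end{equation}
Without these suppositions, the right-hand side bounds the limit inferior from below.
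\end{theorem}

\begin{proof}
The lower Floquet mode varies by $O(\delta/E)$ across a plaquette. By Proposition~\ref{prop}(a), for large $M$ the product $B$ stays close to 1 on all plaquettes with $|z_k|\ge M$, and on every plaquette while $\mu\le-M$. Finitely many plaquettes remain, and on them $B\to\mathcal B$ uniformly for bounded $\mu$.

The state is therefore regular up to any fixed $\mu<\mu^*$ when $L$ is large. Under the stated suppositions, one plaquette makes a net crossing of the cut between $\mu^*-\epsilon$ and $\mu^*+\epsilon$, so the index changes by one. Finally, $\sqrt\tau(A-A^*)=\sqrt{\kappa/\gamma}\,\mu$.
\end{proof}

Equation~\eqref{eq:field} is the collapse observed in Ref.~\cite{ge21}. That work measures the delay from the finite-size Floquet critical field, whose $O(L^{-2})$ offset from $A^*$~\cite{ge17} drops out in this limit. The function $\mu^*$ depends on the model only through the shape and offset of the grid $\{z_k\}$.

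\subsection{Locking threshold}

Let $\kappa_c$ be the unique solution of
\begin{equation}\label{eq:kc}
\max_{\rm links}\left[e^{-\pi\kappa|z_k|^2}+e^{-\pi\kappa|z_{k'}|^2}\right]=1 .
\end{equation}
At a given $\kappa$, call a link \emph{hot} if the sum in brackets exceeds 1.

\begin{theorem}\label{th:lock}
For $\kappa>\kappa_c$ and large $L$, the index is locked at $C_f$.

For $\kappa<\kappa_c$, suppose that no link sum equals 1, and that the gaps $E(k,A_f)$ are pairwise distinct on each plaquette that contains a hot link. Then, for large $L$, the index is not locked: some plaquette phase crosses the branch cut infinitely often.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop}(c) and the link rule.

For the second, note that the hot links form a finite nonempty set. Some plaquette thus has both hot links and links that are not hot. With $\rho_k^2=p(|z_k|)/[1-p(|z_k|)]$, a link is hot exactly when $\rho_k\rho_{k'}>1$. The product of this quantity over two opposite links is the same for both opposite pairs. Two opposite links therefore cannot be the only hot ones, and the hot links of this plaquette form a single path with distinct ends $k_1$ and $k_2$.

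By Eq.~\eqref{eq:late}, the overlap on each link is a sum of two terms of unequal modulus, plus $o(1)$. The rotating term dominates exactly on the hot links. The continuous argument of $B$ is then $\pm2[E(k_1,A_f)-E(k_2,A_f)]t$ plus a bounded function, so it is unbounded.
\end{proof}

The threshold ramp time is $\tau_c=\gamma\kappa_c/V^2$. Now let the offset approach commensurability, $\theta\to0$. Let $V'$ be the smallest $|\mathcal V|$ among the neighbors of the momentum closest to $K$, so that $r=V'/V\to\infty$. With $u=\pi\kappa r^2$, Eq.~\eqref{eq:kc} reads $e^{-u}=1-e^{-u/r^2}$. This gives $ue^u\simeq r^2$, so $u\simeq2\ln r$ and
\begin{equation}
\tau_c\simeq\frac{2\gamma}{\pi V'^2}\ln\frac{V'}{V}.
\end{equation}
A half-occupation rule would instead give $\gamma\ln2/(\pi V^2)$. It overestimates the threshold by an unbounded factor, of order $r^2/\ln r$.

\subsection{Honeycomb lattice}

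The model of Ref.~\cite{ge21} has nearest-neighbor hopping $J$, a staggered potential $\Delta=0.15J$, and a circularly polarized drive with $\Omega=7J$. For $0\le A\le1$, the numerics of Refs.~\cite{ge17,ge21} find a single conical closing at $A^*\approx0.498$. We take this, and the open gap at the edge of the Floquet zone, as input.

A rotation by $2\pi/3$ is equivalent to a shift of the phase of the drive. Hence $E(k,A)$ is invariant under such rotations about the Dirac point, which we continue to call $K$. The quadratic part of $E^2$ is then isotropic in the physical momentum and has no term that mixes $q$ with $A-A^*$. This gives the form assumed in (H2).

For $L=3n\pm1$, the $z_k$ form a triangular lattice with the origin at the center of a triangle. The first three shells have $|z|^2=1$, $4$, and $7$. The central plaquette is a rhombus made of the three first-shell points and one second-shell point. Around it, $\arg z$ advances by $2\pi/3$, $2\pi/3$, $\pi/3$, and $\pi/3$. With primes marking the second shell, and up to complex conjugation,
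\begin{multline}\label{eq:rhombus}
\mathcal B=\big(|a|^2+|b|^2e^{2\pi i/3}\big)^2\\
\times\big(\bar aa'+\bar bb'e^{i\pi/3}\big)\big(a\bar a'+b\bar b'e^{i\pi/3}\big).
\end{multline}

A loop around the triangle alone would give $(|a|^2+|b|^2e^{2\pi i/3})^3$, which is negative exactly when $|a|^2=1/2$. This is the rule of Ref.~\cite{ge21}. At that instant, however, Eq.~\eqref{eq:rhombus} has $\im\mathcal B=\sqrt3(|a'|^2-|b'|^2)/16$. The rule thus misses a contribution from the second shell.

The first shell is degenerate, so the converse part of Theorem~\ref{th:lock} does not apply. The threshold can still be found exactly. Let $p=e^{-\pi\kappa}$ be the maximal excitation, and set
\begin{equation}
\rho^2=\frac p{1-p},\qquad s^2=\frac{p^5}{(1-p)(1-p^4)} .
\end{equation}

\begin{theorem}\label{th:honey}
Let $p_c\approx0.5716$ be the solution in $(0,3/5)$ of
\begin{equation}\label{eq:pc}
\rho^2(1+2s)=2+s .
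\end{equation}
For $p<p_c$ and large $L$, the index is locked at $C_f$. For $p_c<p\le3/5$ and large $L$, it jumps back and forth by one unit indefinitely, provided that $E(k,A_f)$ differs between the first two shells.
\end{theorem}

\begin{proof}
Distant plaquettes satisfy the link rule. Near $K$, write Eq.~\eqref{eq:late} as a multiple of $(\zeta_k,1)$, so that each link has the phase $\arg(1+\bar\zeta_k\zeta_{k'})$. By Proposition~\ref{prop}(d), the three first-shell values of $\zeta_k$ have modulus $\rho$ and differ by factors $e^{\pm2\pi i/3}$.

For $p\le3/5$ we have $\rho^2<2$ and $s<1/2$. A link inside the first shell then has a phase of modulus less than $\pi/2$. Every other link has $|\zeta_k\zeta_{k'}|\le s$ and a phase of modulus less than $\pi/6$. A noncentral plaquette has at most one link of the first kind, so its total phase has modulus less than $\pi$. These bounds persist along the geodesic to the lower Floquet band, which shrinks every $\zeta_k$.

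The index therefore equals $C_f$ if the total phase $\Gamma$ of the central plaquette satisfies $|\Gamma|<\pi$, and differs from $C_f$ by one if $|\Gamma|>\pi$. Up to a sign,
\begin{multline}
\Gamma=2\arg\big(1+\rho^2e^{2\pi i/3}\big)\\
+\arg\big[(1+se^{i(\pi/3+\Phi)})(1+se^{i(\pi/3-\Phi)})\big],
\end{multline}
where $\Phi$ is the difference of $\Phi_k$ between the two shells. The bracket equals $e^{i\pi/3}(e^{-i\pi/3}+s^2e^{i\pi/3}+2s\cos\Phi)$. The factor in parentheses has a fixed negative imaginary part, so $\Gamma$ increases with $\cos\Phi$.

The minimum of $\Gamma$, at $\Phi=\pi$, lies in $(-\pi/3,\pi)$. The maximum, at $\Phi=0$, increases with $p$. It equals $\pi$ when $\re[(1+\rho^2e^{2\pi i/3})(1+se^{i\pi/3})]=0$, which is Eq.~\eqref{eq:pc}. If the two gaps differ, $\Phi$ advances at a constant nonzero rate and visits both extremes repeatedly.
\end{proof}

The threshold is at $\pi\kappa\approx0.559$ instead of $\ln2\approx0.693$. Ramps $19\%$ shorter than the half-occupation value still change the index permanently.

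\section{Speed limits}\label{sec:speed}

\subsection{Arbitrary geometries and protocols}

We now allow any single-particle Hamiltonian $H(t)$. Let $H_g$ be obtained by multiplying each hopping term with displacement $r$ by $e^{ig\cdot r}$. The speed $v(t)$ is the smallest constant such that
\begin{equation}
\|H_g(t)-H_{g'}(t)\|\le v(t)\,|g-g'| .
\end{equation}
For a Bloch Hamiltonian it is the largest norm of a directional derivative of $H(k)$. On-site terms do not contribute, however strong or disordered they are. Let $\ell(t)=\int_0^tv\,dt'$, and let $\xi$ be the length of the initial state.

\begin{theorem}\label{th:speed}
(a) For any boundary conditions, disorder, and number of orbitals, the state is regular and the index is constant as long as
\begin{equation}
\ell(t)<L/6-3\xi .
\end{equation}
(b) For a one-band state under translationally invariant dynamics, the same holds as long as
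\begin{equation}
\ell(t)<L/(4\sqrt2)-\xi .
\end{equation}
(c) The constant in (b) cannot be increased, even for time-independent nearest-neighbor Hamiltonians.
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
(a) The projector $P_j$ evolves with the propagator $u_j$ of $G_jHG_j^\dagger=H_{g_j}$, where the $g_j$ are the corners of a square of side $\delta$. Equation~\eqref{eq:duhamel} gives $\ang(u_j^\dagger u_{j+1})\le\delta\ell$.

Write $P_j(0)=r_jP(0)r_j^\dagger$, with $r_0=1$ and the other $r_j$ built from direct rotations along $0\to1\to2$ and $0\to3$. Then $\ang(r_j^\dagger r_{j+1})\le3\delta\xi$. Lemma~\ref{lem}(i) applies to $w_j=u_jr_j$ as long as $\delta(\ell+3\xi)<\pi/3$.

(b) Evolve the initial band at every $k$, including momenta off the grid. By Eq.~\eqref{eq:duhamel}, each corner state of a plaquette is within an angle $(\xi+\ell)\delta/\sqrt2$ of the state at its center. Lemma~\ref{lem}(iii) applies as long as this angle is less than $\pi/4$.
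\end{proof}

Part (a) uses only the speeds along the two axes. For the honeycomb model in lattice coordinates these equal $J$, whatever the vector potential. The undriven model has a gap of at least $\Delta$ in every geometry, so $\sin\delta\xi\le\delta J/\Delta$ by the $\sin\theta$ theorem~\cite{davis}. No choice of drive can change its index before $t=L/(6J)-O(1)$, on a torus, a cylinder, or a patch.

Theorem~\ref{th:speed} can also be applied backward in time from a final state of length $\xi'$. If the initial and final indices differ, the two protected time intervals cannot overlap. Preparing that final state thus requires
\begin{equation}\label{eq:prep}
\ell\ge\frac L3-3(\xi+\xi')\quad\text{or}\quad\ell\ge\frac L{2\sqrt2}-\xi-\xi'
\end{equation}
in cases (a) and (b), respectively.

\subsection{Protocols that attain the limit}

\begin{proof}[Proof of Theorem~\ref{th:speed}(c)]
Take $L$ even and the grid $q=\delta(n_1+\frac12,n_2+\frac12)$. Start from the product state $|{\uparrow}\rangle$, which has $\xi=0$ and $C=0$. Evolve it with the critical Hamiltonian, of the type introduced in Ref.~\cite{qwz},
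\begin{multline}\label{eq:qwz}
H=v\big[\sin q_1\,\sigma_x+\sin q_2\,\sigma_y\\
+\tfrac12(2-\cos q_1-\cos q_2)\sigma_z\big].
\end{multline}
Its speed is $v$. Indeed, for a unit vector $e$ one has $\|e\cdot\nabla H\|^2\le v^2\sum_ie_i^2(\cos^2q_i+\frac12\sin^2q_i)\le v^2$, with equality at $q=0$.

The evolved vectors satisfy $\psi(-q)=\sigma_z\psi(q)$, so the link overlaps are invariant under $q\to-q$. They are analytic in $t$ and vanish only at isolated times, which we exclude. Choose an angle representing the phase of each overlap, odd under reversal of the link and invariant under $q\to-q$. This is possible because no link is mapped to itself.

With $\arg B\in(-\pi,\pi]$, the index is a sum of integers $n_\square$, where $2\pi n_\square$ is $\arg B$ minus the sum of the four link angles. Plaquettes exchanged by $q\to-q$ contribute equally. The parity of $C$ is thus set by the four plaquettes centered at $q_i\in\{0,\pi\}$, for whose links we use principal values.

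On the three gapped plaquettes the overlaps are $1+O(\delta^2)$, so $n_\square=0$. Around the origin all four overlaps equal $1-f\pm if$, with a common sign, where
\begin{equation*}
f=[1-O(\delta^2)]\sin^2Et,\qquad E=\frac{v\delta}{\sqrt2}[1+O(\delta^2)] .
\end{equation*}
For $f>1/2$ the sum of the four angles has modulus in $(\pi,2\pi]$, so $|n_\square|=1$. For any $\epsilon>0$ and large $L$, the index is therefore odd when $1+\epsilon\le4\sqrt2\,vt/L\le3-\epsilon$.
\end{proof}

It follows that the best constant in Theorem~\ref{th:speed}(a) lies between $1/6\approx0.167$ and $1/(4\sqrt2)\approx0.177$.

If long-range hopping of bounded speed is allowed, the one-band limits for locking and for exact preparation are attained too. On the same grid, take
\begin{equation}
H=v\min(|q|,\delta/\sqrt2)\,h(|q|)\,\hat q\cdot\bm\sigma,
\end{equation}
where $h$ decreases smoothly from 1 at $|q|\le1$ to 0 at $|q|\ge2$. The speed is $v$ for large $L$, because projection onto a disk does not increase distances.

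On the grid the state is $e^{-i\beta h\hat q\cdot\bm\sigma}|{\uparrow}\rangle$ with $\beta=v\delta t/\sqrt2$. At $\beta=\pi/2$, that is, at $vt=L/(2\sqrt2)$, it coincides with a smooth $L$-independent band that covers the Bloch sphere once. This saturates the second bound in Eq.~\eqref{eq:prep} up to $O(1)$. The link rule relative to this band already holds for any fixed $\beta\in(\pi/4,\pi/2]$. Switching at that point to a Hamiltonian with this ground band locks the index.

\subsection{Fast ramps of a single field}

Locking in a time close to the limit does not require long-range hopping. It suffices to slow the ramp near the critical point, as in Refs.~\cite{roland,barankov}. As $\eta\to0$, Eq.~\eqref{eq:ramp} approaches a tangent sweep, whose two-level dynamics is exactly solvable~\cite{hioe,yang}. A small $\eta>0$ keeps the evolution adiabatic on the lattice scale.

\begin{theorem}\label{th:fast}
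Assume (H1) and (H2). For all $\kappa,\epsilon>0$ there is an $\eta>0$ such that, for large $L$, the ramp in Eq.~\eqref{eq:ramp} lasts at most $(\pi\kappa+\epsilon)/V$ and leaves
\begin{equation}\label{eq:sech}
\max_kp_k\le\sech^2(\pi\kappa)+\epsilon .
\end{equation}
In particular, for any $\epsilon>0$ and large $L$, the index can be locked at $C_f$ in a time $[\ln(1+\sqrt2)+\epsilon]/V$.
\end{theorem}

\begin{proof}
The duration is at most $(\kappa/V)\int_{\mathbb R}(1+\mu^2)^{\eta-1}d\mu$, and the integral tends to $\pi$ as $\eta\to0$. Appendix~\ref{app:fast} shows that
\begin{equation}\label{eq:uniform}
\limsup_{\eta\to0}\,\sup_{z\ge1}p(z)\le\sech^2(\pi\kappa).
\end{equation}
Equation~\eqref{eq:sech} then follows from Proposition~\ref{prop}(c). For $\pi\kappa>\ln(1+\sqrt2)$ one has $\sech^2(\pi\kappa)<1/2$, so the link rule holds.
\end{proof}

As an example, add a mass term $m\sigma_z$ to Eq.~\eqref{eq:qwz} and ramp $m$ from $v/2$ to $-v/2$. Here $V=v\delta/\sqrt2$, and the mass does not alter the speed. To leading order in $L$, the shortest time to lock the new index satisfies
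\begin{equation}
\frac1{4\sqrt2}\le\frac{v\,t_{\rm lock}}L\le\frac{\ln(1+\sqrt2)}{\sqrt2\,\pi}.
\end{equation}
The two sides are $0.177$ and $0.198$. Theorem~\ref{th:fast} also applies to the honeycomb model, where only the time dependence of the field amplitude needs to be changed.

\section{Summary and discussion}\label{sec:summary}

For two-band Floquet systems on a torus, we proved the Landau-Zener scaling of the dynamical critical field found numerically in Ref.~\cite{ge21}, and we identified its scaling function. Persistence of the new index is governed by pairs of neighboring momenta. As a result, the threshold ramp time grows only logarithmically near commensurability. In the honeycomb lattice, threefold symmetry raises the tolerated excitation to $0.5716$.

For arbitrary protocols, the index of one filled band can change at $t=L/(4\sqrt2v)$ and no earlier, to leading order in $L$. With open boundaries, disorder, or more filled bands, it cannot change before $L/(6v)$.

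Several questions remain open. We have not derived the scaling functions of cylinders and patches, where edge states enter. For those geometries our result is the speed limit. The general constant in that limit is known only to within $6\%$, and the optimal locking time with short-range hopping to within about $12\%$. Our proofs rely on the single-particle projector and do not cover interactions.

\appendix

\section{Products of four projectors}\label{app:lemma}

Here we prove Lemma~\ref{lem}. All sums run over $j=0,\dots,3$.

In cases (i) and (ii), $\angle(P_j,P_{j+1})<\pi/2$, so 0 is not an eigenvalue. Suppose that $Wx=-\nu^4x$ with $\nu>0$ and $x\ne0$. Set $x_4=x$ and $x_j=P_jx_{j+1}/\nu$ for $j=3,2,1,0$. Then
\begin{equation}\label{eq:chain}
x_4=-x_0,\qquad\langle x_j|x_{j+1}\rangle=\nu\|x_j\|^2 .
\end{equation}
Normalize so that $\sum\|x_j\|^2=1$. The antiperiodic shift on four sites has eigenvalues $e^{\pm i\pi/4}$ and $e^{\pm3i\pi/4}$. Any vectors with $a_4=-a_0$ therefore obey
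\begin{equation}\label{eq:anti}
\re\sum\langle a_j|a_{j+1}\rangle\le\frac1{\sqrt2}\sum\|a_j\|^2 .
\end{equation}
Similar cyclic bounds are used to find the range of Bargmann invariants~\cite{pratapsi}. Applied to the $x_j$, Eq.~\eqref{eq:anti} gives $\nu\le1/\sqrt2$.

\emph{Case (i).} The vectors $a_j=w_j^\dagger x_j$ lie in the range of $Q$ and satisfy $\nu a_j=Qw_j^\dagger w_{j+1}a_{j+1}$. Hence
\begin{equation*}
\nu\re\langle a_{j+1}|a_j\rangle=\re\langle a_{j+1}|w_j^\dagger w_{j+1}|a_{j+1}\rangle>\tfrac12\|a_{j+1}\|^2 .
\end{equation*}
Summing and using Eq.~\eqref{eq:anti} gives $\nu/\sqrt2>1/2$. This contradicts $\nu\le1/\sqrt2$.

\emph{Case (ii).} Let $p=\max_j\|P_j-Q\|^2$. The vector $y_j=x_{j+1}-\nu x_j$ lies in the kernel of $P_j$, and Eq.~\eqref{eq:chain} gives $\sum\|y_j\|^2=1-\nu^2$. Moreover, $\|Qy_j\|^2\le p\|y_j\|^2$ and $\|Qx_j\|^2\ge(1-p)\|x_j\|^2$. Applying Eq.~\eqref{eq:anti} to the $Qx_j$, we find
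\begin{equation*}
p(1-\nu^2)\ge\sum\|Qy_j\|^2\ge(1+\nu^2-\sqrt2\,\nu)(1-p).
\end{equation*}
Equivalently, $\nu^2-\sqrt2(1-p)\nu+1-2p\le0$. The discriminant $2(p^2+2p-1)$ must then be nonnegative, so $p\ge\sqrt2-1$.

Equality can occur. Let $f_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)\in\mathbb C^2$. Let $e_0,\dots,e_3$ be orthonormal in $\mathbb C^4$, with $e_{j+4}=-e_j$. Define $S_jf_j=2^{-1/4}e_j$ and $S_jf_{j+2}=-2^{-1/4}e_{j+1}$. In $\mathbb C^2\oplus\mathbb C^4$, let $Q$ project onto $\mathbb C^2$ and $P_j$ onto the graph of $S_j$. Then $\|P_j-Q\|^2=\sqrt2-1$, and
\begin{equation*}
(1+S_j^\dagger S_j)^{-1}(1+S_j^\dagger S_{j+1})f_{j+1}=(\sqrt2-1)f_j .
\end{equation*}
Since $f_4=-f_0$, $W$ has the eigenvalue $-(\sqrt2-1)^4$.

\emph{Case (iii).} Write $\psi_j\propto(1,\zeta_j)$, with the first component along $Q$. Then $\|\zeta_j\|=\tan\angle(P_j,Q)$, so $\|\zeta_j\|\|\zeta_{j+1}\|<1$. Every even corner is adjacent to every odd one. We can thus multiply the even $\zeta_j$ by some $c>0$ and the odd ones by $-1/c$ to obtain vectors $\omega_j$ of norm less than 1. With $g_{ij}=1-\langle\omega_i|\omega_j\rangle$, $B$ is a positive multiple of
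\begin{equation}\label{eq:triangles}
(g_{01}g_{12}g_{20})\,(g_{02}g_{23}g_{30}).
\end{equation}

Each factor has a positive real part. This is Cartan's bound on the angular invariant in complex hyperbolic geometry~\cite{goldman}, and the proof is short. The Hermitian matrix $g$ has a positive diagonal, and it is a rank-one matrix minus a Gram matrix. Each principal submatrix therefore has exactly one positive eigenvalue. The $2\times2$ minors give $|g_{ij}|^2\ge g_{ii}g_{jj}$. The $3\times3$ minors are nonnegative, which then gives $\re(g_{ij}g_{jl}g_{li})\ge g_{ii}g_{jj}g_{ll}>0$. The product in Eq.~\eqref{eq:triangles} thus cannot lie in $(-\infty,0]$.

\section{Scaling limit of the driven lattice}\label{app:scaling}

Here we prove Proposition~\ref{prop} by adapting Kato's adiabatic argument~\cite{kato} to the periodic drive. Primes denote $\partial_A$, and implied constants are independent of $k$ and $L$. Let $\Pi$ be the lower projector of $H_F$, and let $\bar\Pi=1-\Pi$. By (H2) and compactness,
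\begin{equation}\label{eq:gap}
E\gtrsim|q|+|A-A^*|\gtrsim V\sqrt{|z_k|^2+\mu^2}.
\end{equation}
Derivatives of $\Pi$ of order $n$ in $k$ and $A$ are $O(E^{-n})$.

In the frame $\psi=R(k,A(t),\Omega t)\chi$, the propagator $u$ is generated by $H_F+\dot AZ$, where $Z=-iR^\dagger R'$. Let $u_{\rm ad}$ be generated by $H_F+\dot AZ_{\rm ad}$, where
\begin{equation}
Z_{\rm ad}=\Pi Z\Pi+\bar\Pi Z\bar\Pi+i[\Pi',\Pi].
\end{equation}
This propagator transports $\Pi$ exactly. The difference $Y=Z-Z_{\rm ad}=\sum_nY_ne^{in\varphi}$ is off diagonal. The equation $\Omega\partial_\varphi X+i[H_F,X]=Y$ is solved by
\begin{equation}
X=\sum_ne^{in\varphi}\left[\frac{\bar\Pi Y_n\Pi}{i(n\Omega+2E)}+\frac{\Pi Y_n\bar\Pi}{i(n\Omega-2E)}\right].
\end{equation}
By (H1), the denominators with $n\ne0$ are bounded away from zero and the $Y_n$ decay rapidly in $n$. Hence $X=O(E^{-2})$ and $X'=O(E^{-3})$. Direct differentiation gives
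\begin{align*}
\frac d{dt}(u_{\rm ad}^\dagger u)&=-i\dot A\,u_{\rm ad}^\dagger Yu,\\
\frac d{dt}(\dot A\,u_{\rm ad}^\dagger Xu)&=u_{\rm ad}^\dagger\big[\dot AY+\ddot AX+\dot A^2X'\\
&\qquad\quad+i\dot A^2(Z_{\rm ad}X-XZ)\big]u .
\end{align*}
Eliminating $Y$ and integrating over any part of the ramp, we obtain
\begin{equation*}
\|u-u_{\rm ad}\|\lesssim\sup\frac{\dot A}{E^2}+\int\Big(\frac{|\ddot A|}{E^2}+\frac{\dot A^2}{E^3}\Big)dt .
\end{equation*}
With Eqs.~\eqref{eq:ramp} and \eqref{eq:gap}, on an interval $I$ of $\mu$ this becomes
\begin{equation}\label{eq:adbound}
\|u-u_{\rm ad}\|\lesssim\sup_I\frac{(1+\mu^2)^{1-\eta}}{|z|^2+\mu^2}+\int_I\frac{(1+\mu^2)^{\frac12-\eta}}{|z|^2+\mu^2}d\mu .
\end{equation}
Since $|z|\ge1$, the first term is at most $\sup_I(|z|^2+\mu^2)^{-\eta}$. The integrand is dominated by the integrable function $(1+\mu^2)^{-1/2-\eta}$. The bound therefore tends to zero as $M\to\infty$, both when $|z|\ge M$ and when $I$ lies in $|\mu|\ge M$. This proves (a).

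For bounded $z_k$ and $|\mu|\le M$, (H2) gives $\bm d/V=(\re z_k,\im z_k,\mu)+O(V)$. With $\mu$ as the time variable, $Z$ enters with the coefficient $V/\gamma\to0$. Up to a phase, $u$ thus converges on this interval to the propagator of Eq.~\eqref{eq:two}. At $\mu=-M$ the state is close to $\Psi$ by (a). Also, $R(k,A,\varphi)=R(K,A,\varphi)+O(\delta)$. Letting $L\to\infty$ and then $M\to\infty$ proves (b).

By Eq.~\eqref{eq:adbound}, the band populations change by a vanishing amount beyond $\mu=M$ as $M\to\infty$. This gives $p_k\to p(|z_k|)$ for bounded $z_k$. For large $|z_k|$ both quantities are uniformly small by the same bound, which proves (c).

Beyond $\mu=M$, including the time after the ramp, $u_{\rm ad}=T_kD_k$. Here $T_k$ is generated by $\dot AZ_{\rm ad}$ alone. The factor $D_k$ is diagonal in the eigenbasis of $H_F$ at $\mu=M$, with entries $\exp[-i\int(d_0\pm E)dt]$. For bounded $z_k$, that eigenbasis is within $O(1/M)+o(1)$ of the $\sigma_z$ basis. Furthermore,
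\begin{equation*}
\|Z_{\rm ad}(k)-Z_{\rm ad}(K)\|\lesssim\frac{|q|}{(A-A^*)^2},
\end{equation*}
and integrating over $A$ gives $\|T_k-T_K\|=O(1/M)$. Equation~\eqref{eq:late} follows, with $\Phi_k=\arg(a/b)|_{\mu=M}-2\int E\,dt$, if $M$ is sent to infinity slowly enough with $L$. This proves (d).

\section{Uniform bound for nearly tangent sweeps}\label{app:fast}

Here we prove Eq.~\eqref{eq:uniform}. For $\eta=0$ and real $z\ge1$, the substitution $\mu=\sinh(t/\kappa)$ turns Eq.~\eqref{eq:two} into the Allen-Eberly model, with Hamiltonian $z\sech(t/\kappa)\sigma_x+\tanh(t/\kappa)\sigma_z$. Starting from the ground state, its final excitation probability is~\cite{hioe}
\begin{equation}\label{eq:AE}
\frac{\cos^2(\pi\kappa\sqrt{z^2-1})}{\cosh^2(\pi\kappa)}\le\sech^2(\pi\kappa).
\end{equation}
It remains to show that a small $\eta$ does not spoil this bound at large $z$.

Set $\mu=z\tan\vartheta$. In the instantaneous eigenbasis, Eq.~\eqref{eq:two} becomes $i\partial_\vartheta\phi=(\Lambda\sigma_z+\sigma_y/2)\phi$, with
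\begin{equation}
\Lambda=\frac{\kappa(1+z^2\tan^2\vartheta)^\eta}{\cos\vartheta\,(\sin^2\vartheta+z^{-2}\cos^2\vartheta)} .
\end{equation}
We use two estimates on the distance between the propagator over an interval and a diagonal unitary. First, it is at most half the length of the interval. The end regions $|\vartheta|>\pi/2-\epsilon$ thus contribute $O(\epsilon)$. Second, one integration by parts bounds it by a constant times the supremum plus the total variation of $1/\Lambda$. On either side of $\vartheta=0$, $1/\Lambda$ is a product of three positive monotone factors, so its variation is at most three times the product of their suprema.

Take any sequences $\eta_i\to0$ and $z_i\ge1$. Passing to a subsequence, we may assume that $z_i\to z\in[1,\infty]$ and $\kappa z_i^{2\eta_i}\to\kappa_1\in[\kappa,\infty]$.

If $z<\infty$, then outside the end regions $\Lambda$ converges uniformly to its value at $\eta=0$. The excitation converges to that in Eq.~\eqref{eq:AE}.

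If $z=\infty$, the second estimate shows that the propagator over $|\vartheta|\le\epsilon$ is $e^{-i\Theta\sigma_z}+O(\epsilon^2)+o(1)$, where $\Theta=\int_{-\epsilon}^\epsilon\Lambda\,d\vartheta$. If in addition $\kappa_1=\infty$, the same estimate makes the evolution diagonal in the limit on the two windows $\epsilon\le|\vartheta|\le\pi/2-\epsilon$. The excitation then tends to zero.

If $z=\infty$ and $\kappa_1<\infty$, then $\Lambda\to\kappa_1/(\cos\vartheta\sin^2\vartheta)$ uniformly on the windows. Their propagators converge to matrices $F_\pm$ that depend only on $\kappa_1$ and $\epsilon$. Up to $O(\epsilon)+o(1)$, the transition amplitude has the modulus of the off-diagonal element of $F_+e^{-i\Theta\sigma_z}F_-$.

The same description, with the same $F_\pm$, holds for the $\eta=0$ model with parameter $\kappa_1$ and large $z$. In that model $\Theta$ is continuous and unbounded in $z$, so it takes every value modulo $2\pi$ at arbitrarily large $z$. By Eq.~\eqref{eq:AE}, the off-diagonal element is then at most $\sech(\pi\kappa_1)+O(\epsilon)$ for every $\Theta$. Since $\kappa_1\ge\kappa$ and $\epsilon$ is arbitrary, Eq.~\eqref{eq:uniform} follows.

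\end{document}
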